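\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{On uniform and coarse rigidity of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\big\lVert#1\big\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\saa}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
We give a short proof that a Banach space $X$ having a uniformly continuous,
almost uncollapsed map into a Banach space $E$ embeds, uniformly and coarsely
at once, into a space finitely representable in $L^2(E)$. C. Rosendal showed
this when an amenable group acts almost transitively on $X$. Our argument
integrates the triangle inequality along line segments and needs no
assumption on $X$.
\end{abstract}

\maketitle

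The purpose of this note is to give an elementary proof of a rigidity theorem
of C.~Rosendal \cite{Ros} and, in doing so, to remove its hypotheses on the
domain. The theorem concerns maps $X\overset\phi\longrightarrow E$ between
Banach spaces that are {\em almost uncollapsed}, meaning that
$$
\inf_{\norm{x-y}=r}\Norm{\phi(x)-\phi(y)}>0
$$
for at least one $r>0$. In the background is the following question, which is
part of Problem 3.7 in \cite{BS}.

\begin{quest}\label{quest}
If there is a uniformly continuous, almost uncollapsed map from $X$ to $E$,
must there be a map from $X$ to $E$ that is both a uniform and a coarse
embedding?
\end{quest}

Here $\phi$ is a {\em uniform embedding} if, for any sequences $x_n,y_n\in X$,
the distances $\norm{x_n-y_n}$ tend to $0$ exactly when the distances
$\norm{\phi(x_n)-\phi(y_n)}$ do. Replacing $0$ by $\infty$ defines a
{\em coarse embedding}. We write $L^2(E)$ for the Bochner space
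$L^2([0,1],E)$ and $\ell^2_N(E)$ for the $\ell^2$-sum of $N$ copies of $E$.
A normed space $V$ is {\em finitely representable} in $Y$ if each
finite-dimensional subspace of $V$ embeds linearly into $Y$ with distortion
arbitrarily close to $1$.

When $\phi$ is uniformly continuous and the infimum above stays positive over
all pairs with $\norm{x-y}\geqslant r$, a sum of dilates of $\phi$ gives a
uniform and coarse embedding into $\ell^2(E)$ \cite{Ros1}. So the difficulty
is to get from a single distance to all large distances. B.~Braga
\cite{Braga} answered Question \ref{quest} positively for $E=\ell^2$. For
general $E$, Theorem 2 of \cite{Ros} provides an embedding into a space
finitely representable in $L^2(E)$, assuming that some amenable topological
group $G$ has a strongly continuous linear isometric action on $X$ with a
dense orbit on the unit sphere. The proof there first makes the map solvent
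and then applies a theorem of F.~M.~Schneider and A.~Thom \cite{ST} to obtain
a cocycle on the topological group $X\rtimes G$. The dense orbit forces the
norm of this cocycle to be radial, and a connectedness argument on spheres
then deals with large distances.

We show that the group $G$ can be left out, and all of these steps with it.
The following statement thus contains Theorem 2 of \cite{Ros}.

\begin{thm}\label{main}
Let $X$ and $E$ be any Banach spaces and let $X\overset\phi\longrightarrow E$
be uniformly continuous and almost uncollapsed. Then there are a Banach space
$V$, finitely representable in $L^2(E)$, and a map
$X\overset\Phi\longrightarrow V$ that is both a uniform and a coarse
embedding.
\end{thm}

The idea is that two points at distance $r$ cannot both be mapped close to
$\phi(0)$. Hence, on every long segment, $\phi$ is far from $\phi(0)$ on
average. Once the map has been averaged over translations, distances from the
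origin are the only ones that need to be estimated.

The surrounding steps are known, although we prove them in full. Averaging an
embedding over translations goes back to I.~Aharoni, B.~Maurey and
B.~S.~Mityagin \cite{AMM} for Hilbert spaces and was developed for other
targets in \cite{Pestov,NP,Ros1,ST}. The final sum of dilates and the use of
subadditivity at small distances follow \cite{Ros1}. From the theory of
amenability we only need the classical fact that an abelian group $X$, viewed
as a discrete group, has an {\em invariant mean} (Theorem G.2.1 in
\cite{bekka}). This is a positive, translation-invariant linear functional $m$
on the space of all bounded real functions on $X$ with $m(1)=1$.

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling the argument and the values of $\phi$, we have
$\norm{\phi(x)-\phi(y)}\geqslant 1$ whenever $\norm{x-y}=1$. Put
$$
\omega(s)=\sup_{\norm{x-y}\leqslant s}\Norm{\phi(x)-\phi(y)}.
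$$
Then $\omega(s)\to0$ as $s\to0$. Cutting a segment into $k$ equal pieces gives
$\omega(ks)\leqslant k\,\omega(s)$, so $\omega$ is finite everywhere.

We first average over translations. Fix an invariant mean $m$ on $(X,+)$ and
give the space of bounded functions $f\colon X\to E$ the seminorm
$$
\norm f=m\big(z\mapsto\norm{f(z)}^2\big)^{1/2}.
$$
Let $W_0$ be its quotient by the functions of seminorm $0$ and let $W$ be the
completion of $W_0$. Define $X\overset b\longrightarrow W$ by
$$
b(x)(z)=\phi(z+x)-\phi(z).
$$
Clearly $\norm{b(u)}\geqslant1$ for every unit vector $u$. Moreover,
$b(x)(z)-b(y)(z)=b(x-y)(z+y)$, so the invariance of $m$ yields
\begin{equation}\label{invariance}
\Norm{b(x)-b(y)}=\Norm{b(x-y)}\leqslant\omega\big(\norm{x-y}\big).
\end{equation}

Next we average along segments. As $b$ is continuous, we may define
$X\overset c\longrightarrow L^2(W)$ by
$$
c(x)(t)=b(tx),\qquad 0\leqslant t\leqslant 1,
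$$
and (\ref{invariance}) then holds for $c$ as well. Suppose that
$\norm x\geqslant2$ and let $h=1/\norm x\leqslant\frac12$. For every $t$,
$$
1\leqslant\Norm{b(hx)}=\Norm{b((t+h)x)-b(tx)}
\leqslant\Norm{b((t+h)x)}+\Norm{b(tx)}.
$$
Integration over $0\leqslant t\leqslant\frac12$ gives
$\frac12\leqslant2\int_0^1\norm{b(tx)}\,dt\leqslant2\norm{c(x)}$. Therefore
\begin{equation}\label{key}
\norm x\geqslant2\;\;\saa\;\;\norm{c(x)}\geqslant\tfrac14.
\end{equation}

Now choose $a_1>a_2>\ldots>0$ with $\omega(a_n)\leqslant2^{-n}$ and set
$$
V=\ell^2\big(L^2(W)\big),\qquad \Phi(x)=\big(c(a_1x),c(a_2x),\ldots\big).
$$
Since $\omega(a_ns)\leqslant\lceil s\rceil2^{-n}$, the nondecreasing function
$\theta(s)=\big(\sum_n\omega(a_ns)^2\big)^{1/2}$ is finite and, by dominated
convergence, tends to $0$ as $s\to0$. So $\Phi$ does map into $V$, and
(\ref{invariance}) for $c$ gives
\begin{equation}\label{upper}
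\Norm{\Phi(x)-\Phi(y)}=\Norm{\Phi(x-y)}\leqslant\theta\big(\norm{x-y}\big).
\end{equation}
Applying (\ref{key}) to the first $n$ coordinates of $\Phi(x-y)$, we get
\begin{equation}\label{large}
\norm{x-y}\geqslant\frac2{a_n}\;\;\saa\;\;
\Norm{\Phi(x)-\Phi(y)}\geqslant\frac{\sqrt n}4.
\end{equation}
By the equality in (\ref{upper}) and the triangle inequality,
$\norm{\Phi(kv)}\leqslant k\norm{\Phi(v)}$ for all $v\in X$ and integers
$k\geqslant1$. Taking $v=x-y$ and applying (\ref{key}) to the first coordinate
of $\Phi(kv)$, we get
\begin{equation}\label{small}
\norm{x-y}\geqslant\frac2{ka_1}\;\;\saa\;\;
\Norm{\Phi(x)-\Phi(y)}\geqslant\frac1{4k}.
\end{equation}
Thus $\Phi$ is a coarse embedding by (\ref{upper}) and (\ref{large}), and a
uniform embedding by (\ref{upper}) and (\ref{small}).

There remains the routine check that $V$ is finitely representable in
$L^2(E)$. By a small perturbation of a basis, it is enough to consider
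finite-dimensional subspaces of a dense linear subspace of $V$, for which we
take the finitely supported sequences of $W_0$-valued simple functions.
Passing to a common partition of $[0,1]$, we see that such a subspace embeds
isometrically into $\ell^2_N(F)$ for some $N$ and some finite-dimensional
$F\subseteq W_0$. As $\ell^2_N(\ell^2_k(E))$ embeds isometrically into
$L^2(E)$, we need only embed $F$ into spaces $\ell^2_k(E)$ with distortion
arbitrarily close to $1$.

This is done with a Riemann sum for $m$. By lifting a basis, regard $F$ as a
space of bounded functions $X\to E$. Since $F$ is finite-dimensional, the
evaluations $f\mapsto f(z)$, $z\in X$, are uniformly bounded operators on $F$.
So the functions $f\mapsto\norm{f(z)}^2$ are uniformly bounded and
equicontinuous on the compact unit sphere ${\sf S}_F$. Given $0<\epsilon<1$,
the Arzel\`a--Ascoli theorem therefore provides a partition
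$X=A_1\cup\ldots\cup A_k$ and points $z_i\in A_i$ with
$$
\Big|\,\norm{f(z)}^2-\norm{f(z_i)}^2\,\Big|\leqslant\epsilon
\qquad\text{for all }z\in A_i\text{ and }f\in{\sf S}_F.
$$
Applying $m$, we find that the linear map
$F\overset T\longrightarrow\ell^2_k(E)$ given by
$$
Tf=\big(m(1_{A_i})^{1/2}f(z_i)\big)_{i=1}^k
$$
satisfies $\big|\norm{Tf}^2-1\big|\leqslant\epsilon$ for all $f\in{\sf S}_F$,
as required.
\end{proof}

For $X=L^p([0,1])$, $1\leqslant p<\infty$, this is Corollary 3 of \cite{Ros}.
Because $X$ is now arbitrary, we also recover the uniformly continuous case of
Braga's theorem on cotype (Theorem 1.3 in \cite{Braga}). Let $q_X$ denote the
infimum of the cotypes of $X$. M.~Mendel and A.~Naor \cite{MN} proved that
$q_X\leqslant q_V$ whenever $X$ embeds uniformly into a Banach space $V$ of
nontrivial type. Since type and cotype pass from $E$ to $L^2(E)$ and on to
every space finitely representable in it, Theorem \ref{main} has the following
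consequence.

\begin{cor}[Braga]
If a Banach space $X$ has a uniformly continuous, almost uncollapsed map into
a Banach space $E$ of nontrivial type, then $q_X\leqslant q_E$.
\end{cor}

The role of the second average is already visible for the map
$\phi(x)=e^{i\pi x}$ from $\R$ to $\C$. In this case
$\norm{b(x)}=|e^{i\pi x}-1|$ vanishes at every even integer, whereas
$$
\norm{c(x)}^2=2-2\,\frac{\sin\pi x}{\pi x}.
$$
This is the computation behind the classical truncation inequality for
characteristic functions, of which (\ref{key}) may be seen as a metric
version. Finally, since the averaging enlarges the target space, the argument
does not settle Question \ref{quest} itself.

\end{document}
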